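\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cases,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[A representation formula without monotonicity]{A representation formula for nonlocal Hamilton--Jacobi equations without monotonicity and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

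\begin{abstract}
We consider the level set equation for fronts whose speed depends on their level and on the mass they enclose. Kagaya, Liu and Mitake found a control formula for its solution when the speed increases in both variables. We prove that a formula of this kind describes all continuous viscosity solutions, for every continuous speed and every continuous initial value. It yields uniqueness without a comparison principle, and it shows that monotonicity is necessary and sufficient for solvability from all initial values. We also obtain an exact fattening criterion at the critical level and the optimal rate of large-time convergence.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the initial value problem
\begin{numcases}{}
u_t+\gamma(x,\nabla u)\,f\big(u,\mu(\{u(\cdot,t)<u(x,t)\})\big)=0 & in $\R^n\times(0,T)$, \label{E}\\
u(\cdot,0)=u_0 & in $\R^n$, \label{I}
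\end{numcases}
where $0<T\le\infty$. The following hypotheses are in force throughout.
\begin{enumerate}
\item[(H1)] $\mu(A)=\int_A\Theta\,dx$, where $0\le\Theta\in L^1(\R^n)$ and $\ol q:=\mu(\R^n)>0$.
\item[(H2)] $f=f(r,q)$ is continuous on $\R\times[0,\ol q]$, and $u_0$ is continuous on $\R^n$.
\item[(H3)] $\gamma$ is continuous on $\R^n\times\R^n$, each $\gamma(x,\cdot)$ is a norm, and there is $\Lambda\ge1$ such that $\Lambda^{-1}|p|\le\gamma(x,p)\le\Lambda|p|$ for all $x,p$.
\end{enumerate}
By a \emph{solution} we always mean a viscosity solution that is continuous on $Q_T:=\R^n\times[0,T)$; see Definition \ref{def:sol}. In the model case $\gamma(x,p)=|p|$, equation \eqref{E} asks the boundary of each set $\Omega_t=\{u(\cdot,t)<h\}$ to move with outward normal velocity
\[
V=f(h,\mu(\Omega_t)).
\]
A general $\gamma$ describes an inhomogeneous and anisotropic medium.

The closest earlier work is that of Kagaya, Liu and Mitake \cite{KLM}. They take $\gamma=|p|$ and $\Theta>0$. Their $f$ is bounded, uniformly continuous and strictly increasing in $q$, and nondecreasing in $r$. Their $u_0$ is uniformly continuous and coercive, and has a critical level at which the speed changes sign. In \cite[Theorem 1.1]{KLM} they represent the unique solution of at most linear growth by parallel sets of the sublevel sets of $u_0$, treating the level as a parameter as in \cite{KS}. The formula is identified with the solution through a comparison principle, which is the basic tool for monotone nonlocal flows; see also \cite{C,Sl,CMP}.

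Comparison is lost for laws as simple as $V=1-\mu(\Omega_t)$. For non-monotone motions, uniqueness has been studied in a different formulation, in which the zero level set determines the speed of all levels. There, more general nonlocal terms are allowed, and uniqueness is known globally for expanding fronts \cite{ACM,BL,BCLM} and for a short time without a sign condition \cite{BLM}. These results use Lipschitz data and a nondegenerate initial front. Our purpose is to show that the representation formula for \eqref{E} needs nothing beyond (H1)--(H3).

The formal reason is that a front cannot turn around. Its mass grows while its speed is positive and decreases while its speed is negative, and the speed is a function of the mass. Like a solution of an autonomous scalar equation, the mass should therefore be monotone in time. The front is then a parallel set of its initial position. This reasoning requires the mass to be continuous at \emph{every} time, whereas the usual argument based on Fubini's theorem gives this only at almost every time. The main step of our proof, Lemma \ref{lem:null}, closes this gap by a porosity argument that allows the speed to change sign infinitely often.

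We now describe the formula. Let $\gamma^\circ(x,\cdot)$ be the dual norm of $\gamma(x,\cdot)$, and let $d(x,y)$ be the minimal time needed to go from $x$ to $y$ along a Lipschitz curve $\zeta$ with $\gamma^\circ(\zeta,\zeta')\le1$. Open balls $B_R(x)$, geodesics and the symbol $\dist$ refer to $d$, which is the Euclidean distance in the model case. Define the value function
\[
U(x,s):=\begin{cases}
\min\{u_0(y):d(x,y)\le s\}&\text{if }s\ge0,\\
\max\{u_0(y):d(x,y)\le -s\}&\text{if }s<0,
\end{cases}
\]
and the parallel sets
\[
D_h(s):=\{U(\cdot,s)<h\},\quad E_h(s):=\{U(\cdot,s)\le h\},\quad
W_h(s):=\begin{cases}E_h(s)&\text{if }s\ge0,\\ D_h(s)&\text{if }s<0.\end{cases}
\]
We call $h\in\R$ \emph{regular} if $\{u_0=h\}$ is Lebesgue null and $h$ is not a local maximum or minimum value of $u_0$. All but countably many levels are regular. For such $h$ we consider, as in \cite{KLM}, the equation
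\begin{equation}\label{ode}
\delta_t(t,h)=F(h,\delta(t,h)),\quad\delta(0,h)=0,\qquad F(h,s):=f\big(h,\mu(D_h(s))\big).
\end{equation}
The function $F(h,\cdot)$ is bounded and continuous (Lemma \ref{lem:reg}). Hence $C^1$ solutions exist, and each of them extends to $[0,\infty)$. We denote by $S_*$ the set of regular levels at which the solution is unique.

A \emph{selection} $(S,\delta)$ consists of a dense set $S\subset\R$ of regular levels and one solution $\delta(\cdot,h)$ of \eqref{ode} on $[0,T)$ for each $h\in S$. It defines
\begin{equation}\label{formula}
\begin{aligned}
\ul u(x,t)&:=\inf\{h\in S: x\in W_h(\delta(t,h))\},\\
\ol u(x,t)&:=\sup\{h\in S: x\notin W_h(\delta(t,h))\}.
\end{aligned}
\end{equation}

\begin{thm}\label{thm:main}
Assume {\rm(H1)--(H3)}. A function $u\in C(Q_T)$ solves \eqref{E}, \eqref{I} if and only if $u=\ul u=\ol u$ for some selection. For a given solution, the selection can be chosen so that $\R\setminus S$ is countable, $S_*\subset S$, and
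\begin{equation}\label{sandwich}
D_h(\delta(t,h))\subset\{u(\cdot,t)<h\}\subset\{u(\cdot,t)\le h\}\subset E_h(\delta(t,h))
\end{equation}
for all $h\in S$ and $0\le t<T$.
\end{thm}

Existence and uniqueness thus become questions about the scalar equations \eqref{ode}. We begin with uniqueness.

\begin{thm}\label{thm:unique}
Assume {\rm(H1)--(H3)}. If $S_*$ is dense, then \eqref{E}, \eqref{I} has at most one solution, and it has one exactly when the functions \eqref{formula} with $S=S_*$ are equal, finite and continuous on $Q_T$. The set $S_*$ is dense in each of the following cases.
\begin{enumerate}[{\rm(a)}]
\item $f$ is strictly increasing in $r$.
\item $f$ is nonincreasing in $q$, or $f$ has no zeros.
\item $f$ is nondecreasing in each variable and $\Theta>0$ a.e.
\item $\gamma=|p|$, each $f(r,\cdot)$ is Lipschitz, $\Theta$ is bounded, $u_0$ is locally Lipschitz, and $u_0(x)\to\infty$ as $|x|\to\infty$.
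\end{enumerate}
\end{thm}

In (a) the dependence on the nonlocal term is an arbitrary continuous one. Some condition is needed, since Example \ref{ex:nonunique} gives an $f$ independent of $r$ with a continuum of solutions. For existence from arbitrary data, the exact condition is monotonicity.

\begin{thm}\label{thm:exist}
Let $\mu$, $f$ and $\gamma$ be as in {\rm(H1)--(H3)}. The following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $f$ is nondecreasing in each variable on $\R\times[0,\ol q]$.
\item For every $u_0\in C(\R^n)$ there is a solution on $Q_\infty$.
\item There is $T>0$ such that a solution on $Q_T$ exists for every Lipschitz $u_0$ with $u_0(x)\to\infty$ as $|x|\to\infty$.
\end{enumerate}
\end{thm}

In particular, for nondecreasing $f$ and positive $\Theta$, the problem has a unique global solution and it is given by \eqref{formula}. The remaining assumptions of \cite[Theorem 1.1]{KLM}, including the growth restriction on $u$, are not needed. For non-monotone $f$, solutions exist for suitable data (Proposition \ref{prop:local}), but different level sets may collide in finite time (Example \ref{ex:life}). We do not construct a continuation beyond a collision. This would call for discontinuous solutions with a jump condition, as in the local theory of \cite{G1}.

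Our two applications concern the critical level in the monotone case. For these we take $T=\infty$ and assume the following.
\begin{enumerate}
\item[(H4)] $f$ is nondecreasing in $r$ and strictly increasing in $q$, $\Theta>0$ a.e., and $u_0$ takes a value $\ol h$ with
$f(\ol h,\mu(D_{\ol h}(0)))\le0\le f(\ol h,\mu(E_{\ol h}(0)))$.
\end{enumerate}
Write $\Gamma:=\{u_0=\ol h\}$, $d_\Gamma:=\dist(\cdot,\Gamma)$, $\Omega_\pm:=\{\pm(u_0-\ol h)>0\}$ and
\[
G_+(s):=f\big(\ol h,\mu(E_{\ol h}(s))\big),\qquad G_-(s):=-f\big(\ol h,\mu(D_{\ol h}(-s))\big)\qquad(s>0).
\]
The function $G_\pm$ is nondecreasing, and it is positive if $\Omega_\pm\ne\emptyset$. Statements involving $\pm$ are made separately for each sign with $\Omega_\pm\neq\emptyset$.

\begin{thm}\label{thm:fat}
Assume {\rm(H1)--(H4)} and let $u$ be the solution. Then $u=\ol h$ on $\Gamma\times[0,\infty)$, and for $x\in\Omega_\pm$,
\[
u(x,t)=\ol h\quad\text{if and only if}\quad t\ge\int_0^{d_\Gamma(x)}\frac{ds}{G_\pm(s)}.
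\]
\end{thm}

If $\int_0^1ds/G_\pm=\infty$, the critical level set therefore never enters $\Omega_\pm$. Otherwise it contains a nonempty open subset of $\Omega_\pm$ at every positive time, and it reaches each point of $\Omega_\pm$ in finite time. This Osgood-type criterion replaces the separate sufficient conditions in \cite[Section 3 and Proposition 4.2]{KLM}.

To state the rate of convergence to $\ol h$, we set, for $x\in\Omega_\pm$,
\[
\sigma(x,t):=\min\Big\{\sigma\in[0,d_\Gamma(x)]:\int_\sigma^{d_\Gamma(x)}\frac{ds}{G_\pm(s)}\le t\Big\}.
\]

\begin{thm}\label{thm:rate}
Assume {\rm(H1)--(H4)} and let $u$ be the solution. Suppose that $|u_0-\ol h|\le g(d_\Gamma)$ in $\Omega_\pm$, where $g$ is continuous and strictly increasing with $g(0)=0$. Let $\lambda>0$.
\begin{enumerate}[{\rm(a)}]
\item $|u(x,t)-\ol h|\le g(\sigma(x,t))$ for all $x\in\Omega_\pm$ and $t\ge0$. Equality holds if $f$ is independent of $r$ and $|u_0-\ol h|=g(d_\Gamma)$ in $\Omega_\pm$.
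\item If $\int_0^1\big(\frac1{G_\pm(s)}-\frac1{\lambda s}\big)_+ds<\infty$, then for each bounded $K\subset\Omega_\pm$ there is $C_K$ such that
\[
|u(x,t)-\ol h|\le g(C_Ke^{-\lambda t})\quad\text{for all $x\in K$ and $t\ge0$.}
\]
\item Suppose that $\int_0^1\big|\frac1{G_\pm(s)}-\frac1{\lambda s}\big|\,ds<\infty$, that $f$ is locally Lipschitz in $r$ uniformly in $q$, and that $|u_0-\ol h|\ge\theta\min\{d_\Gamma,1\}$ in $\Omega_\pm$ for some $\theta>0$. Then for each $x\in\Omega_\pm$ there is $c_x>0$ such that $|u(x,t)-\ol h|\ge c_xe^{-\lambda t}$ for all $t\ge0$.
\end{enumerate}
\end{thm}

Part (b) applies to every $\lambda<\liminf_{s\to0+}G_\pm(s)/s$. Compared with \cite[Theorem 1.3]{KLM}, it needs no nondegeneracy at levels other than $\ol h$, and its exponent does not depend on $K$. Parts (b) and (c) together answer the question about the optimal exponent raised at the end of \cite[Example 4.1]{KLM}; see Example \ref{ex:rate}.

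Section \ref{sec:rep} contains the proof of Theorem \ref{thm:main}. Theorems \ref{thm:unique} and \ref{thm:exist} are proved in Section \ref{sec:wp}, Theorem \ref{thm:fat} in Section \ref{sec:fat}, and Theorem \ref{thm:rate} in Section \ref{sec:large}. A barrier argument is deferred to Appendix \ref{sec:app}.

\section{Control-based representation of solutions}\label{sec:rep}

\subsection{Preliminaries}
For $u\in C(Q_T)$ we write
\[
q_-(t,h):=\mu(\{u(\cdot,t)<h\}),\qquad q_+(t,h):=\mu(\{u(\cdot,t)\le h\}).
\]
We use the notion of solution in \cite[Definition 2.1]{KLM}, which goes back to \cite{Sl}.

\begin{defn}\label{def:sol}
A function $u\in C(Q_T)$ is a subsolution of \eqref{E} if
\[
\varphi_t+\gamma(x,\nabla\varphi)f(u,q_-(t,u))\le0
\]
at every local maximum point $(x,t)\in\R^n\times(0,T)$ of $u-\varphi$, for every $\varphi\in C^1$. It is a supersolution if the reverse inequality, with $q_+$ in place of $q_-$, holds at every local minimum point. It is a solution if it is both.
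\end{defn}

By Fatou's lemma, $q_-$ is lower semicontinuous and $q_+$ is upper semicontinuous in $(t,h)$. Consequently the locally bounded functions
\[
c_-(t,h):=\min_{q_-(t,h)\le q\le q_+(t,h)}f(h,q),\qquad
c_+(t,h):=\max_{q_-(t,h)\le q\le q_+(t,h)}f(h,q)
\]
are lower and upper semicontinuous, respectively. A subsolution satisfies
\begin{equation}\label{relaxed}
\varphi_t+\gamma(x,\nabla\varphi)\,c_-(t,u)\le0
\end{equation}
at local maximum points of $u-\varphi$.

The words ``by symmetry'' will refer to the substitution
\[
\tilde u=-u,\quad\tilde u_0=-u_0,\quad\tilde f(r,q)=-f(-r,\ol q-q),\quad\tilde\delta(t,h)=-\delta(t,-h).
\]
It exchanges subsolutions and supersolutions, and it gives $\tilde c_-(t,h)=-c_+(t,-h)$ and $\tilde D_h(s)=\R^n\setminus E_{-h}(-s)$. By Lemma \ref{lem:reg} below it also preserves \eqref{ode} at regular levels.

We next collect some facts about $d$. It is a length metric comparable to the Euclidean one. Thus closed balls are compact, any two points are joined by a minimizing geodesic, and $U$ is continuous on $\R^n\times\R$ and nonincreasing in $s$. Since $d(x,y)=\gamma^\circ(x,y-x)+o(|y-x|)$ as $y\to x$,
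\begin{equation}\label{dual}
\max_{d(x,y)\le\rho}\big(\pm p\cdot(y-x)\big)=\rho\,\gamma(x,p)+o(\rho)\quad\text{as }\rho\to0+.
\end{equation}
We call a measurable set $Z$ \emph{porous} if for each $x\in Z$ there are arbitrarily small $\rho>0$ such that $B_{4\rho}(x)\setminus Z$ contains a ball of radius $\rho$. A porous set has no density points, so it is Lebesgue null. For example,
\begin{equation}\label{sphere}
\{\dist(\cdot,A)=s\}\ \text{is null for every closed set $A$ and every $s>0$}
\end{equation}
(see \cite{E} for the Euclidean case). Indeed, if $\dist(x,A)=s$ and $z$ lies at distance $\rho<s$ from $x$ on a shortest geodesic to $A$, then $\dist(\cdot,A)<s$ in $B_\rho(z)$.

Although two solutions cannot be compared with each other, a solution can be compared with balls that move at its own speed.

\begin{prop}[Comparison with balls]\label{prop:ball}
Let $u$ be a solution of \eqref{E}, $h\in\R$, $z\in\R^n$ and $0\le t_0<t_1<T$.
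\begin{enumerate}[{\rm(a)}]
\item Suppose that $R(t):=R+\int_{t_0}^tc_-(\tau,h)\,d\tau>0$ on $[t_0,t_1]$. If $u(\cdot,t_0)<h$ in $B_R(z)$, then $u(\cdot,t_1)<h$ in $B_{R(t_1)}(z)$.
\item Suppose that $R(t):=R-\int_{t_0}^tc_+(\tau,h)\,d\tau>0$ on $[t_0,t_1]$. If $u(\cdot,t_0)>h$ in $B_R(z)$, then $u(\cdot,t_1)>h$ in $B_{R(t_1)}(z)$.
\end{enumerate}
Both statements also hold with non-strict inequalities between $u$ and $h$ in the hypothesis and the conclusion.
\end{prop}

The proof is given in Appendix \ref{sec:app}.

\subsection{Parallel set evolutions}

\begin{lem}\label{lem:reg}
All but countably many levels are regular. If $h$ is regular, then
\begin{equation}\label{clint}
E_h(s)=\cl D_h(s)\ \text{ for }s\ge0,\qquad D_h(s)=\inter E_h(s)\ \text{ for }s\le0,
\end{equation}
and $E_h(s)\setminus D_h(s)$ is null for all $s\in\R$. Moreover, the functions $(k,s)\mapsto\mu(D_k(s))$ and $F$ are continuous at every point of $\{h\}\times\R$.
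\end{lem}

\begin{proof}
Only countably many of the disjoint sets $\{u_0=h\}$ have positive measure. Each local extreme value is the infimum or supremum of $u_0$ over a member of a countable base of open sets. This proves the first assertion.

Let $h$ be regular. The claims about the sets hold for $s=0$ by definition. For $s>0$ and $A=E_h(0)=\cl D_h(0)$, we have $D_h(s)=\{\dist(\cdot,A)<s\}$ and $E_h(s)=\{\dist(\cdot,A)\le s\}$. The second set is the closure of the first, and their difference is null by \eqref{sphere}. For $s<0$ we apply this to $-u_0$. Finally, $\mu(D_k(s))\le\mu(E_k(s))$, the left side is lower semicontinuous in $(k,s)$, the right side is upper semicontinuous, and they agree when $k=h$.
\end{proof}

\begin{lem}[No reversal]\label{lem:sign}
Let $q$ be continuous on an interval, and let $\phi$ be continuous on the range of $q$. Suppose that $q$ is nondecreasing on every interval where $\phi\circ q>0$ and nonincreasing on every interval where $\phi\circ q<0$. Then $\phi\circ q$ does not take both signs. In particular, every solution of \eqref{ode} at a regular level is monotone.
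\end{lem}

\begin{proof}
Let $a<b$ and suppose that $q(a)<q(b)$. Given $p\in(q(a),q(b)]$, let $\tau$ be the first time after $a$ at which $q=p$. If $\phi(p)<0$, then $q$ is nonincreasing near $\tau$, which is impossible since $q<p$ on $[a,\tau)$. Hence $\phi\ge0$ on $[q(a),q(b)]$. In the same way, $\phi\le0$ on $[q(b),q(a)]$ if $q(a)>q(b)$. In all cases $\phi(q(a))\phi(q(b))\ge0$.
\end{proof}

\subsection{Evolution of generic level sets}
In this subsection $u$ is a solution of \eqref{E}, \eqref{I}. We call a regular level $h$ \emph{thin} if $\{u=h\}\subset Q_T$ has $(n+1)$-dimensional measure zero. All but countably many levels are thin. For a thin level, Fubini's theorem gives $q_-(t,h)=q_+(t,h)$ for a.e.\ $t$, so we may define
\[
\xi(t):=\int_0^tc_-(\tau,h)\,d\tau=\int_0^tc_+(\tau,h)\,d\tau.
\]
In the next proof only the oscillation of $\xi$ enters, and not its total variation. Cancellations of this type for convex Hamiltonians are familiar from the theory of pathwise solutions; see \cite{GGLS}.

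\begin{lem}\label{lem:null}
If $h$ is thin, then $Z_t:=\{u(\cdot,t)=h\}$ is null for every $t\in[0,T)$.
\end{lem}

\begin{proof}
If $\xi$ is constant on $[t',t]$, Proposition \ref{prop:ball} gives $Z_t\subset Z_{t'}$. Since $Z_0$ is null, we may replace $t$ by the smallest such $t'$ and assume that $t>0$ and that $\xi$ is constant on no interval $[t',t]$ with $t'<t$. We shall prove that $Z_t$ is porous.

Maximizing $|\xi-\xi(t)|$ over short intervals $[t',t]$, we find arbitrarily small $\rho>0$ and corresponding times $t_0<t$ with
\[
\rho=|\xi(t)-\xi(t_0)|=\max_{[t_0,t]}|\xi-\xi(t)|.
\]
By symmetry it suffices to treat the case $\xi(t)-\xi(t_0)=\rho$. Then
\begin{equation}\label{osc}
0\le\xi(\tau)-\xi(t_0)\le2\rho\quad\text{for }t_0\le\tau\le t.
\end{equation}
Fix $x\in Z_t$. We claim that $u(z,t_0)<h$ for some $z\in B_{3\rho}(x)$.

Suppose instead that $u(\cdot,t_0)\ge h$ in $B_{3\rho}(x)$. Put $R(\tau)=3\rho-\xi(\tau)+\xi(t_0)$, which is at least $\rho$ by \eqref{osc}. The non-strict form of Proposition \ref{prop:ball}(b) shows that $u\ge h$ in the open set
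\[
\mathcal O:=\{(y,\tau):t_0<\tau<t,\ d(x,y)<R(\tau)\}.
\]
As $\xi(t)>\xi(t_0)$, there is $t_1\in(t_0,t)$ with $c_-(t_1,h)>0$. By lower semicontinuity, $c_-\ge c_0>0$ near $(t_1,h)$.

Assume that $u(y,t_1)=h$ for some $y\in B_{R(t_1)}(x)$. We apply Proposition \ref{prop:ball}(a) to small balls around $y$ at levels $k>h$, and let $k\downarrow h$. This gives $u(\cdot,\tau)\le h$ in $B_{c_0(\tau-t_1)}(y)$ for all $\tau>t_1$ close to $t_1$. Hence $u=h$ on a nonempty open subset of $\mathcal O$, which is impossible for a thin level.

It follows that $u(\cdot,t_1)>h$ in $B_{R(t_1)}(x)$. Proposition \ref{prop:ball}(b) now yields $u(x,t)>h$, contrary to $x\in Z_t$. The claim is proved.

By \eqref{osc}, Proposition \ref{prop:ball}(a) applies on $[t_0,t]$ to a small ball around $z$. We obtain $u(\cdot,t)<h$ in $B_\rho(z)$, so $B_\rho(z)\subset B_{4\rho}(x)\setminus Z_t$.
\end{proof}

\begin{prop}\label{prop:thin}
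If $h$ is thin, then $\delta(\cdot,h):=\xi$ solves \eqref{ode} and satisfies \eqref{sandwich}.
\end{prop}

\begin{proof}
By Lemma \ref{lem:null}, $q(t):=q_-(t,h)=q_+(t,h)$ for all $t$. Hence $q$ is continuous, $\xi\in C^1$ and $\xi'=f(h,q)$. By Proposition \ref{prop:ball}, the set $\{u(\cdot,t)<h\}$ grows on intervals where $\xi'>0$, and $\{u(\cdot,t)>h\}$ grows on intervals where $\xi'<0$. Lemma \ref{lem:sign} with $\phi=f(h,\cdot)$ then shows that $\xi$ is monotone. By symmetry we may assume that it is nondecreasing.

If $x\in D_h(\xi(t))$, there is $z$ with $d(x,z)\le\xi(t)$ and $u_0<h$ near $z$. Proposition \ref{prop:ball}(a) gives $u(x,t)<h$. If $x\notin E_h(\xi(t))$, then $u_0>h$ in $B_R(x)$ for some $R>\xi(t)$, and Proposition \ref{prop:ball}(b) gives $u(x,t)>h$. This proves \eqref{sandwich}. By Lemma \ref{lem:reg} we conclude that $q(t)=\mu(D_h(\xi(t)))$, so $\xi$ solves \eqref{ode}.
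\end{proof}

\subsection{The representation formula}
Let $u\in C(Q_T)$ and let $(S,\delta)$ be a selection. Since $S$ is dense, $u=\ul u=\ol u$ holds exactly when
\[
\{u(\cdot,t)<h\}\subset W_h(\delta(t,h))\subset\{u(\cdot,t)\le h\}\quad\text{for all }h\in S,\ 0\le t<T.
\]
By \eqref{clint} and the continuity of $u$, this is equivalent to the symmetric condition
\begin{equation}\label{weak}
\{u(\cdot,t)<h\}\subset E_h(\delta(t,h)),\qquad D_h(\delta(t,h))\subset\{u(\cdot,t)\le h\}
\end{equation}
for the same $h$ and $t$. The following verification adapts the dynamic programming argument of \cite{KLM}.

\begin{prop}\label{prop:verify}
If $u\in C(Q_T)$ satisfies \eqref{weak} for a selection, then $u$ solves \eqref{E}, \eqref{I}.
\end{prop}

\begin{proof}
Taking $t=0$ in \eqref{weak} gives \eqref{I}. By symmetry we need only show that $u$ is a subsolution. Let $u-\varphi$ have a local maximum at $(x_0,t_0)$ with $t_0>0$ and $\varphi(x_0,t_0)=u(x_0,t_0)=:h$. Put $c=f(h,q_-(t_0,h))$.

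Take $h_j\in S$ increasing strictly to $h$, and write $\delta_j=\delta(\cdot,h_j)$. By \eqref{weak} and Lemma \ref{lem:reg},
\[
q_-(t,h_j)\le\mu(D_{h_j}(\delta_j(t)))\le q_-(t,h).
\]
The middle term thus tends to $q_-(t,h)$, and by dominated convergence
\[
\delta_j(t)\to\delta_\infty(t):=\int_0^tf(h,q_-(\tau,h))\,d\tau.
\]
By Lemma \ref{lem:sign}, we may pass to a subsequence for which one of two cases occurs.

\emph{Case 1: all $\delta_j$ are nondecreasing.} Then $q_-(\cdot,h)$ is nondecreasing and lower semicontinuous, hence left continuous. Therefore
\begin{equation}\label{leftder}
\delta_\infty(t_0)-\delta_\infty(t)=c(t_0-t)+o(t_0-t)\quad\text{as }t\uparrow t_0.
\end{equation}
Let $t<t_0$ and $u(y,t)<h$. For large $j$ we have $y\in E_{h_j}(\delta_j(t))$. On the other hand, $x_0\notin E_{h_j}(\delta_j(t_0))$, because $u(\cdot,t_0)\le h_j$ on this set by \eqref{clint} and \eqref{weak}. The triangle inequality gives $d(x_0,y)>\delta_j(t_0)-\delta_j(t)\ge0$. So $y\ne x_0$ and $d(x_0,y)\ge\delta_\infty(t_0)-\delta_\infty(t)$.

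By continuity, $u(\cdot,t)\ge h$ on the closed ball of radius $\delta_\infty(t_0)-\delta_\infty(t)$ around $x_0$. For $t$ near $t_0$ the same is true of $\varphi(\cdot,t)$. Minimizing over this ball and using \eqref{dual} and \eqref{leftder}, we get
\begin{equation}\label{taylor}
0\le-(t_0-t)\big(\varphi_t(x_0,t_0)+c\,\gamma(x_0,\nabla\varphi(x_0,t_0))\big)+o(t_0-t).
\end{equation}

\emph{Case 2: all $\delta_j$ are nonincreasing.} With $A=\{u_0\ge h\}$ we claim that
\begin{equation}\label{super}
\{u(\cdot,t)\ge h\}=\{\dist(\cdot,A)\le-\delta_\infty(t)\}.
\end{equation}
If $u(x,t)\ge h$, then $U(x,\delta_j(t))\ge h_j$ by \eqref{weak}, and so $U(x,\delta_\infty(t))\ge h$. This is one inclusion. If $x\in A$ or $\dist(x,A)<-\delta_\infty(t)$, then $U(x,\delta_j(t))\ge h>h_j$ for large $j$, and so $u(x,t)\ge h_j$. Letting $j\to\infty$ and taking the closure gives the other inclusion.

By \eqref{sphere} and \eqref{super}, $q_-(\cdot,h)$ is continuous, and \eqref{leftder} holds again. Let $t<t_0$. By \eqref{super}, a shortest geodesic from $x_0$ to $A$ contains a point $y$ with $d(x_0,y)\le\delta_\infty(t)-\delta_\infty(t_0)$ and $u(y,t)\ge h$. For $t$ near $t_0$ we have $\varphi(y,t)\ge h$, and \eqref{dual} yields \eqref{taylor} once more.

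Dividing \eqref{taylor} by $t_0-t$ and letting $t\uparrow t_0$ gives the subsolution inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Sufficiency is Proposition \ref{prop:verify}. Conversely, let $u$ be a solution, and let $S$ consist of $S_*$ and the thin levels. Since \eqref{sandwich} implies \eqref{weak}, Proposition \ref{prop:thin} leaves us only to prove \eqref{sandwich} for $h\in S_*$.

Let $h_j\to h$ be thin levels. The functions $\delta(\cdot,h_j)$ are equi-Lipschitz, and by Lemma \ref{lem:reg} each of their locally uniform subsequential limits solves \eqref{ode} at level $h$. Hence $\delta(\cdot,h_j)\to\delta(\cdot,h)$. If $U(x,\delta(t,h))<h$, we choose $h_j<h$. For large $j$ we have $U(x,\delta(t,h_j))<h_j$, so $u(x,t)<h_j<h$. If $U(x,\delta(t,h))>h$, we choose $h_j>h$ and obtain $u(x,t)>h$ in the same way.
\end{proof}

\begin{rem}
The necessity part used only \eqref{relaxed} and its counterpart with $c_+$. These relaxed inequalities therefore define the same class of continuous solutions as Definition \ref{def:sol}.
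\end{rem}

\begin{cor}\label{cor:nested}
Suppose that a selection has $\ul u$ finite on $Q_T$ and satisfies
\begin{equation}\label{nested}
E_h(\delta(t,h))\subset D_k(\delta(t,k))\quad\text{for all $h<k$ in $S$ and $0\le t<T$.}
\end{equation}
Then $\ul u=\ol u$ is a solution of \eqref{E}, \eqref{I}.
\end{cor}

\begin{proof}
The sets $W_h(\delta(t,h))$ increase with $h$, so $\ul u=\ol u=:u$. For $a\in\R$, \eqref{nested} gives
\begin{align*}
\{u<a\}&=\bigcup_{h\in S,\,h<a}\{(x,t):U(x,\delta(t,h))<h\},\\
\{u>a\}&=\bigcup_{h\in S,\,h>a}\{(x,t):U(x,\delta(t,h))>h\}.
\end{align*}
Both sets are open in $Q_T$. Thus $u$ is continuous, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Uniqueness and existence results}\label{sec:wp}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
If $S_*$ is dense, then by Theorem \ref{thm:main} every solution satisfies \eqref{weak} for the selection with $S=S_*$. This proves the first assertion.

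Let $h$ be a regular level outside $S_*$. Write $m_h(s):=\mu(D_h(s))$, a continuous nondecreasing function. Until it meets a zero of $F(h,\cdot)$, a solution of \eqref{ode} is determined by $\int_0^\delta ds/F(h,s)=t$. Hence some solution \emph{leaves a zero}: it takes a value $s_0$ with $F(h,s_0)=0$, and later a value $b\ne s_0$.

Conditions (a)--(c) are preserved by the symmetry. In these cases it therefore suffices to show that there are only countably many levels at which a nondecreasing solution leaves a zero. At such a level $0\le s_0<b$, and
\begin{equation}\label{escape}
F(h,\cdot)\ge0\text{ on $[0,b]$ and vanishes identically on no subinterval of $[0,b]$.}
\end{equation}

(a) Suppose that $s_0>0$. By \eqref{escape}, $m_h(0)<m_h(s_0)<m_h(b)$ and $f(h,\cdot)\ge0$ on $[m_h(0),m_h(b)]$. So $\min_Jf(h,\cdot)=0$ for some compact interval $J$ with rational endpoints. For each $J$ this holds for at most one $h$.

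Suppose that $s_0=0$. Then $f(h,m_h(0))=0$, and $f(h,\cdot)\ge0$ on $[m_h(0),p]$ for some rational $p>m_h(0)$. If two such levels $h<k$ had the same $p$, we would have $m_h(0)\le m_k(0)<p$ and
\[
0=f(k,m_k(0))>f(h,m_k(0))\ge0.
\]
Thus each $p$ belongs to at most one level.

(b) If $f$ is nonincreasing in $q$, then $F(h,\cdot)\le0$ on $[s_0,b]$, contrary to \eqref{escape}. If $f$ has no zeros, there is no $s_0$. Every regular level thus lies in $S_*$.

(c) Here $F(h,\cdot)$ is nondecreasing, so \eqref{escape} forces $s_0=0$ and $F(h,s)>0$ for $s>0$. In particular $m_h$ is not constant, and $u_0$ takes values on both sides of $h$. For $k>h$ the open set $\{h<u_0<k\}$ is then nonempty, so $m_k(0)>m_h(s)$ for small $s>0$. This gives $F(k,0)\ge F(h,s)>0$. Hence at most one level is of the kind considered.

(d) We show that $S_*$ contains every regular $h$ at which the monotone function $k\mapsto m_k(0)$ is differentiable, and hence almost every level. By Gronwall's inequality no solution leaves a zero, provided that for each $s_0$ we have $|m_h(s)-m_h(s_0)|=O(|s-s_0|)$ as $s\to s_0$.

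Let $L$ be a Lipschitz constant of $u_0$ on a ball containing $E_h(2)$. For $|s|\le1$,
\[
D_{h-L|s|}(0)\subset D_h(s)\subset D_{h+L|s|}(0),
\]
which gives the estimate at $s_0=0$. For $s_0\ne0$ we use a result of Kneser and Stach\'o \cite{Kn,St}: if $A\subset\R^n$ is bounded, then the Lebesgue measure of $\{\dist(\cdot,A)<\rho\}$ is locally Lipschitz in $\rho\in(0,\infty)$. Take $A=\{u_0=h\}$. When $s$ has the sign of $s_0$, the sets $D_h(s)$ and $D_h(s_0)$ differ only where $\dist(\cdot,A)$ lies between $|s|$ and $|s_0|$. Since $\Theta$ is bounded, the estimate follows.
\end{proof}

The next example transfers to \eqref{E} the mechanism behind Beck's non-unique flows \cite{Be}, which was used for transport equations in \cite{CL}.

\begin{ex}\label{ex:nonunique}
Let $\gamma=|p|$, $\Theta>0$ and $u_0(x)=|x|$. Let $\mathcal C\subset[1,2]$ be the middle-thirds Cantor set, let $\nu$ be a nonatomic probability measure on $\mathcal C$, and put
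\[
b(\rho)=\min\{\dist(\rho,\mathcal C)^{1/4},1\}.
\]
Since $\sum_k2^k3^{-3k/4}<\infty$, the function $1/b$ is locally integrable. Define a continuous $f=f(q)$ by $f(\mu(B_\rho(0)))=b(\rho)$ and $f(\ol q)=1$. For $\kappa\ge0$, let $X_\kappa$ be the inverse of the homeomorphism
\[
\Psi_\kappa(\rho)=\int_0^\rho\frac{ds}{b(s)}+\kappa\,\nu([0,\rho])
\]
of $[0,\infty)$. As $b$ vanishes exactly on the null set $\mathcal C$,
\[
\int_0^tb(X_\kappa(\tau))\,d\tau=\int_0^{X_\kappa(t)}b\,d\Psi_\kappa=X_\kappa(t).
\]
Thus $\delta(t,h)=X_\kappa(\Psi_\kappa(h)+t)-h$ solves \eqref{ode} for $h>0$. For $h<0$ all the parallel sets are empty. By Corollary \ref{cor:nested},
\[
u^\kappa(x,t)=X_\kappa\big((\Psi_\kappa(|x|)-t)_+\big)
\]
solves \eqref{E}, \eqref{I}. These solutions are distinct, because for $|x|=2$ the function $u^\kappa(x,\cdot)$ first vanishes at time $\Psi_0(2)+\kappa$.
\end{ex}

\subsection{Existence and the role of monotonicity}

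\begin{proof}[Proof of Theorem \ref{thm:exist}]
Assume (i). Let $S$ be the set of all regular levels, and let $\delta(\cdot,h)$ be the maximal solution of \eqref{ode}. For $h<k$ we have $F(h,\cdot)\le F(k,\cdot)$. A subsolution of a scalar equation with continuous right side lies below the maximal solution \cite[Chapter III]{H}, so $\delta(\cdot,h)\le\delta(\cdot,k)$. Hence $h\mapsto U(x,\delta(t,h))$ is nonincreasing. This implies \eqref{nested} and the finiteness of $\ul u$, and (ii) follows from Corollary \ref{cor:nested}. Clearly (ii) implies (iii).

Now suppose that (iii) holds and (i) fails. By continuity there are $r_1<r_2$ and $0<q_1<q_2<\ol q$ such that
\[
c_1:=f(r_1,q_1)>c_2:=f(r_2,q_2).
\]
We shall place a faster front just inside a slower one.

By \eqref{sphere}, the mass of a ball depends continuously on its center and radius. Put $z_2=0$ and choose $R_2$ with $\mu(B_{R_2}(z_2))=q_2$. Take a minimizing geodesic $\zeta:[0,2R_2]\to\R^n$ of unit speed with $\zeta(0)=z_2$. There is $R_1\in(0,R_2)$ such that $\mu(B_{R_1}(z_1))=q_1$ for $z_1=\zeta(R_2-R_1)$. For small $\ep>0$ set
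\[
d_1=d(\cdot,z_1)-R_1+\ep,\qquad d_2=d(\cdot,z_2)-R_2,
\]
so that $d_1\ge d_2+\ep$, and define
\[
u_0=r_1+\min\{d_1,0\}+(r_2-r_1)\min\{(d_1)_+/\ep,1\}+(d_2)_+.
\]
This function is Lipschitz and tends to infinity. Let $u$ be a solution on $Q_T$, with a selection satisfying \eqref{sandwich}. Choose $h_1\in(r_1-\ep,r_1)$ and $h_2\in(r_2,r_2+\ep)$ in $S$. Then $D_{h_i}(0)=B_{\rho_i}(z_i)$ with $|\rho_i-R_i|<2\ep$, and
\[
B_{\rho_i+s}(z_i)\subset D_{h_i}(s)\subset B_{\rho_i+|s|}(z_i)\quad\text{for }|s|<R_1/2.
\]
Therefore $F(h_i,s)\to c_i$ as $(\ep,s)\to(0,0)$. We can thus fix $t_*\in(0,T)$ and then $\ep$ so small that the numbers $s_i:=\delta(t_*,h_i)$ satisfy
\[
|s_i|<R_1/2,\qquad s_1-s_2\ge(c_1-c_2)t_*/2>4\ep.
\]

Let $\ell=R_2+(s_1+s_2)/2$ and $x=\zeta(\ell)$. Then $d(x,z_1)=R_1+(s_1+s_2)/2<\rho_1+s_1$, so $x\in D_{h_1}(s_1)$ and $u(x,t_*)<h_1$. We also have $\ell-s_2>\rho_2$, which gives $U(x,s_2)>h_2$. This follows from the triangle inequality if $s_2\ge0$, and from $u_0(\zeta(\ell-s_2))>h_2$ if $s_2<0$. Hence $u(x,t_*)>h_2>h_1$, a contradiction.
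\end{proof}

For suitable initial values, every Lipschitz speed admits a solution for some time.

\begin{prop}\label{prop:local}
Let $\gamma=|p|$, let $f$ be Lipschitz, and let $\Theta$ be bounded with compact support. Suppose that $u_0$ is convex and $L$-Lipschitz, and that $u_0(x)\ge u_0(0)+\theta|x|$ for some $\theta>0$. Then \eqref{E}, \eqref{I} has a unique solution on $Q_T$ for some $T>0$.
\end{prop}

\begin{proof}
All levels other than $u_0(0)$ are regular, and the parallel sets are empty below $u_0(0)$. Let $u_0(0)<h<k$. The slope of $u_0$ along rays from the origin is at least $\theta$, so $E_k(0)\subset E_h((k-h)/\theta)$. Dilating a convex body by $\rho$ lowers its signed distance function by $\rho$. Hence
\[
E_h(s)\subset E_k(s)\subset E_h(s+(k-h)/\theta)\quad\text{for all }s\in\R.
\]
The part of a convex surface inside a ball has area at most that of the sphere. By the coarea formula, $s\mapsto\mu(E_h(s))$ is therefore Lipschitz, uniformly in $h$. It follows that $F$ is $N$-Lipschitz in each variable on $(u_0(0),\infty)\times\R$ for some $N>0$.

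Gronwall's inequality gives $|\delta(t,k)-\delta(t,h)|\le(e^{Nt}-1)(k-h)$. Since $U$ is $L$-Lipschitz in $s$,
\[
U(x,\delta(t,k))-k\le U(x,\delta(t,h))-h-\big(1-L(e^{Nt}-1)\big)(k-h).
\]
So Corollary \ref{cor:nested} applies with $T=N^{-1}\log(1+1/L)$. Uniqueness follows from Theorem \ref{thm:unique}(d).
\end{proof}

The formula can also give the exact lifespan.

\begin{ex}\label{ex:life}
Let $n=1$, $\gamma=|p|$, $\Theta=\mathbf 1_{[-2,2]}$, $f=1-\min\{q,2\}$ and
\[
u_0(x)=\max\Big\{\frac x{1+a},\frac{-x}{1-a}\Big\},\qquad 0<a<1.
\]
Every regular level lies in $S_*$, as $f$ is nonincreasing. We claim that the solution exists on $Q_T$ exactly when $T\le T_*:=\frac12\log(1/a)$.

For $h\ge0$, let $\rho(t,h)$ solve $\rho_t=1-2\min\{\rho,1\}$ with $\rho(0,h)=h$, and put $J_h(t)=[ah-\rho(t,h),ah+\rho(t,h)]$. If $h<k$ and $t<T_*$, then
\[
\rho(t,k)-\rho(t,h)\ge e^{-2t}(k-h)>a(k-h).
\]
So for $t<T_*$ the intervals $J_h(t)$ are strictly nested, contain $0$ and exhaust $\R$. Since they contain $0$, we have $\min\{\mu(J_h),2\}=2\min\{\rho,1\}$. Hence, for $h>0$, the function $\delta=\rho-h$ solves \eqref{ode} and $E_h(\delta)=J_h$. Corollary \ref{cor:nested} gives a solution on $Q_{T_*}$.

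For $0<h<1$ we have $\rho=\frac12+(h-\frac12)e^{-2t}$ and $J_h(t)\subset[-2,2]$ for all $t$. Thus $\delta=\rho-h$ solves \eqref{ode} for all time. When $t>T_*$, the left endpoint of $J_h(t)$ increases strictly with $h\in(0,1)$. This is incompatible with \eqref{sandwich}.
\end{ex}

\section{Fattening and non-fattening at the critical level}\label{sec:fat}

In this section and the next we assume (H4), which is preserved by the symmetry. By Theorems \ref{thm:unique} and \ref{thm:exist} there is a unique solution $u$ on $Q_\infty$. The representation formula then takes the form of an arrival time.

\begin{lem}\label{lem:arrival}
Suppose that $\Omega_+\ne\emptyset$ and that $h>\ol h$ is regular. Then $F(h,s)>0$ for $s\ge0$, and
\begin{equation}\label{arrival}
u(x,t)\le h\quad\text{if and only if}\quad t\ge\tau_h(x):=\int_0^{\dist(x,E_h(0))}\frac{ds}{F(h,s)}.
\end{equation}
\end{lem}

\begin{proof}
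The open set $\{\ol h<u_0<h\}$ is nonempty. Hence, for $s\ge0$,
\[
F(h,s)\ge F(h,0)>f(\ol h,\mu(E_{\ol h}(0)))\ge0.
\]
So $h\in S_*$, and $\delta(\cdot,h)$ is the inverse of $\rho\mapsto\int_0^\rho ds/F(h,s)$. By \eqref{sandwich} and \eqref{clint}, $\{u(\cdot,t)\le h\}=E_h(\delta(t,h))$. This is \eqref{arrival}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fat}]
If $u_0(x)\le\ol h$, then $u(x,\cdot)\le\ol h$. This follows from \eqref{arrival} when $\Omega_+\neq\emptyset$. Otherwise it follows from \eqref{sandwich}, because $D_h(s)=\R^n$ for $h>\ol h$. By symmetry, $u(x,\cdot)\ge\ol h$ if $u_0(x)\ge\ol h$. Thus $u=\ol h$ on $\Gamma$, and
\begin{equation}\label{side}
|u-\ol h|=\pm(u-\ol h)\quad\text{in }\Omega_\pm\times[0,\infty).
\end{equation}

Let $x\in\Omega_+$. As $h\downarrow\ol h$, the sets $D_h(s)$ decrease to $E_{\ol h}(s)$, so $F(h,s)$ decreases to $G_+(s)$. Moreover, $\dist(x,E_h(0))$ increases to $\dist(x,E_{\ol h}(0))=d_\Gamma(x)$. By monotone convergence, $\tau_h(x)$ increases to $\int_0^{d_\Gamma(x)}ds/G_+(s)$. The assertion now follows from \eqref{arrival} and \eqref{side}. The case $x\in\Omega_-$ is symmetric.
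\end{proof}

\section{Large-time asymptotics}\label{sec:large}

By symmetry it suffices to prove Theorem \ref{thm:rate} for $x\in\Omega_+$. There $u\ge\ol h$ by \eqref{side}.

\subsection{Upper bound for the convergence rate}

\begin{proof}[Proof of Theorem \ref{thm:rate}{\rm(a), (b)}]
Write $\sigma=\sigma(x,t)$ and take a regular level $h>\ol h+g(\sigma)$. Then $E_{\ol h}(\sigma)\subset D_h(0)$, and so $E_{\ol h}(\sigma+s)\subset D_h(s)$ for $s\ge0$. It follows that
\[
F(h,s)\ge G_+(\sigma+s)\ \text{ for }s>0,\qquad\dist(x,E_h(0))\le d_\Gamma(x)-\sigma.
\]
Thus $\tau_h(x)\le\int_\sigma^{d_\Gamma(x)}ds/G_+(s)\le t$, and $u(x,t)\le h$. Letting $h\downarrow\ol h+g(\sigma)$ proves the inequality in (a).

Suppose that $f$ is independent of $r$ and that $u_0=\ol h+g(d_\Gamma)$ in $\Omega_+$. We may assume $\sigma>0$. If $0<\sigma'<\sigma$ and $h=\ol h+g(\sigma')$ is regular, then $E_h(s)=E_{\ol h}(\sigma'+s)$ for $s\ge0$. Hence $\tau_h(x)=\int_{\sigma'}^{d_\Gamma(x)}ds/G_+(s)>t$, and $u(x,t)>h$. Letting $\sigma'\uparrow\sigma$ gives equality.

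For (b), put $R=\sup_Kd_\Gamma$ and $A=\int_0^R\big(\frac1{G_+(s)}-\frac1{\lambda s}\big)_+ds<\infty$. If $x\in K$ and $\sigma>0$, then
\[
t=\int_\sigma^{d_\Gamma(x)}\frac{ds}{G_+(s)}\le\frac1\lambda\log\frac R\sigma+A.
\]
So $\sigma\le Re^{\lambda A}e^{-\lambda t}$, and (b) follows from (a).
\end{proof}

\subsection{Lower bound for the convergence rate}

\begin{proof}[Proof of Theorem \ref{thm:rate}{\rm(c)}]
Put $R=d_\Gamma(x)$ and $A=\int_0^R\big|\frac1{G_+(s)}-\frac1{\lambda s}\big|\,ds<\infty$. Since $G_+$ is nondecreasing,
\[
\frac{s}{2G_+(s)}\le\int_{s/2}^s\frac{d\rho}{G_+(\rho)}\le\frac{\log2}\lambda+A\quad\text{for }0<s\le R.
\]
Hence $G_+(s)\ge\kappa s$ on $(0,R]$ for some $\kappa>0$.

Let $L$ be a Lipschitz constant of $f$ in $r$ on $[\ol h,\ol h+\theta]$. Take $0<\rho<\min\{1,R\}$ such that $h=\ol h+\theta\rho$ is regular. Then $E_h(0)\subset E_{\ol h}(\rho)$, and so
\[
F(h,s)\le G_+(\rho+s)+L\theta\rho\ \text{ for }s\ge0,\qquad\dist(x,E_h(0))\ge R-\rho.
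\]
Consequently
\[
\tau_h(x)\ge\int_\rho^R\frac{ds}{G_+(s)+L\theta\rho}
\ge\int_\rho^R\Big(\frac1{G_+(s)}-\frac{L\theta\rho}{\kappa^2s^2}\Big)ds
\ge\frac1\lambda\log\frac R\rho-C,
\]
where $C=A+L\theta/\kappa^2$. If in addition $\rho<Re^{-\lambda(t+C)}$, then $u(x,t)>h$ by \eqref{arrival}. We conclude that $u(x,t)-\ol h\ge\theta\min\{1,Re^{-\lambda(t+C)}\}$, which proves (c).
\end{proof}

\begin{ex}\label{ex:rate}
Let $\gamma=|p|$, $f\in C^2$ and $0<\Theta\in C^1$. Let $u_0\in C^2$ be Lipschitz, with $u_0(x)\to\infty$ as $|x|\to\infty$ and $\nabla u_0\ne0$ on $\Gamma$. Put $q_0=\mu(D_{\ol h}(0))$ and suppose that $f_q(\ol h,q_0)>0$. Then $f(\ol h,q_0)=0$, and normal coordinates around the compact hypersurface $\Gamma$ give $G_\pm(s)=\lambda s+O(s^2)$ with
\[
\lambda=f_q(\ol h,q_0)\int_\Gamma\Theta\,d\mathcal H^{n-1}.
\]
By Theorem \ref{thm:rate}, for each $x\notin\Gamma$ the quantity $e^{\lambda t}|u(x,t)-\ol h|$ stays between two positive constants.

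In the radial example \cite[Example 4.1]{KLM}, a circle of radius $\rho$ has speed $(\rho-1)/(\rho+1)$. Thus $1/G_\pm(s)=2/s\pm1$ for $0<s<1$. Theorem \ref{thm:rate}(b) applies with $\lambda=1/2$, which is the endpoint not reached by the general estimates of \cite{KLM}.
\end{ex}

\appendix
\section{Proof of the comparison with balls}\label{sec:app}

\begin{proof}[Proof of Proposition \ref{prop:ball}]
By symmetry we only prove (a).

\emph{Step 1: truncation.} We show that $w=\min\{u,h\}$ satisfies
\begin{equation}\label{trunc}
\varphi_t+\gamma(x,\nabla\varphi)\,c_-(t,w)\le0
\end{equation}
at each local maximum point $(x,t)\in\R^n\times(0,T)$ of $w-\varphi$, where $c_-$ is still computed from $u$. This is the usual relabeling argument \cite{G2}.

If $u(x,t)>h$, the first derivatives of $\varphi$ vanish at $(x,t)$ and there is nothing to prove. Otherwise, we may assume that the maximum is strict. Take increasing $C^1$ diffeomorphisms $\theta_j$ of $\R$ converging locally uniformly to $\min\{\cdot,h\}$. Then $\theta_j(u)-\varphi$ has local maxima, with values $a_j$, at points $(x_j,t_j)\to(x,t)$. We apply \eqref{relaxed} to the test function $\theta_j^{-1}(\varphi+a_j)$. By the homogeneity of $\gamma$, \eqref{relaxed} holds for $\varphi$ itself at $(x_j,t_j)$. Lower semicontinuity of $c_-$ gives \eqref{trunc}.

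\emph{Step 2: a barrier.} Choose $t_2\in(t_1,T)$ with $R(\cdot)>0$ on $[t_0,t_2]$, and let $0<2\ep<\min_{[t_0,t_2]}R(\cdot)$. Since $c_-(\cdot,h)$ is bounded and lower semicontinuous, there is a continuous $c<c_-(\cdot,h)$ on $[t_0,t_2]$ with $\int_{t_0}^{t_2}(c_-(\tau,h)-c(\tau))\,d\tau<\ep$. Put
\[
\rho(t)=R-\ep+\int_{t_0}^tc(\tau)\,d\tau\ge R(t)-2\ep>0.
\]
By compactness there is $\eta>0$ such that $u(\cdot,t_0)\le h-\eta$ in $B_{R-\ep}(z)$ and
\begin{equation}\label{below}
c_-(t,r)\ge c(t)\quad\text{for }t_0\le t\le t_2,\ h-\eta\le r\le h.
\end{equation}
Take a nondecreasing $\chi\in C^1(\R)$ with $\chi=0$ on $(-\infty,0]$, $\chi>0$ on $(0,\infty)$ and $\chi=1$ on $[\frac12\min\rho,\infty)$. Set
\[
\psi(y,t)=h-\eta\,\chi\big(\rho(t)-d(y,z)\big).
\]
Then $w\le\psi$ at $t=t_0$. We claim that $w\le\psi$ in $\R^n\times[t_0,t_2)$. This implies $u(\cdot,t_1)<h$ in $B_{R(t_1)-2\ep}(z)$, and letting $\ep\to0$ proves (a).

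\emph{Step 3: proof of the claim.} Suppose that the claim fails. For a fixed small $\kappa>0$, the supremum of
\[
\Phi(x,y,t)=w(x,t)-\psi(y,t)-\frac{|x-y|^2}{2\alpha}-\frac\kappa{t_2-t}
\]
over $\R^{2n}\times[t_0,t_2)$ is then bounded below by a positive constant independent of $\alpha\in(0,1)$. Where $\Phi>0$ we have
\[
d(y,z)<\rho(t),\quad|x-y|^2\le2\alpha\eta,\quad t_2-t\ge\kappa/\eta,\quad h-\eta<w(x,t)\le h.
\]
Hence the supremum is attained at a point $(\hat x,\hat y,\hat t)$ in a compact set independent of $\alpha$. Since $w\le\psi$ at $t_0$ and $\psi$ is Lipschitz, $\hat t>t_0$ for small $\alpha$. Put
\[
p=(\hat x-\hat y)/\alpha,\qquad b=\eta\,\chi'\big(\rho(\hat t)-d(\hat y,z)\big)\ge0.
\]
Maximality in $y$ gives
\[
b\,\big(d(y,z)-d(\hat y,z)\big)\ge p\cdot(y-\hat y)+o(|y-\hat y|)\quad\text{as }y\to\hat y.
\]
By the triangle inequality and \eqref{dual}, $\gamma(\hat y,p)\le b$. If $b>0$, then $\hat y\ne z$, and moving $y$ along a geodesic towards $z$ gives $\gamma(\hat y,p)\ge b$. Thus $\gamma(\hat y,p)=b$ in all cases. In particular, $p$ stays bounded as $\alpha\to0$.

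Maximality in $(x,t)$, together with \eqref{trunc} and \eqref{below}, yields
\[
\frac\kappa{(t_2-\hat t)^2}-b\,c(\hat t)+\gamma(\hat x,p)\,c(\hat t)\le0.
\]
Therefore $\kappa(t_2-t_0)^{-2}\le c(\hat t)\big(\gamma(\hat y,p)-\gamma(\hat x,p)\big)$. The right side tends to $0$ as $\alpha\to0$, a contradiction.

\emph{Step 4: the non-strict form.} Suppose that $u(\cdot,t_0)\le h$ in $B_R(z)$. By lower semicontinuity and dominated convergence,
\[
\omega(k):=\int_{t_0}^{t_1}\big(c_-(\tau,h)-c_-(\tau,k)\big)_+\,d\tau\to0\quad\text{as }k\downarrow h.
\]
For $k>h$ close to $h$, the strict form thus applies at level $k$ and gives $u(\cdot,t_1)<k$ in $B_{R(t_1)-\omega(k)}(z)$. Letting $k\downarrow h$ completes the proof.
\end{proof}

\end{document}
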